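# Small-scale statistics of three-dimensional Rayleigh–Taylor turbulence at all orders and any Prandtl number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small scales of miscible Rayleigh–Taylor (RT) turbulence are analysed directly from the Boussinesq equations. Simulations indicate that in three dimensions they behave as in ordinary Navier–Stokes (NS) turbulence carrying a passive scalar, intermittency included. Theoretical support has so far concerned low-order statistics.

Assuming only the observed growth laws of global quantities, we prove that velocity statistics of every order $p\ge3$ obey the stationary, homogeneous, unforced NS hierarchy. The relative error at scale $r$ is at most $C[(r/h)^{1/3}+h/(r\,Re)]$, where $h$ is the mixing width, whatever the intermittency and the Prandtl number. In the inviscid limit each exponent $\zeta_p$ is that of an exactly scale-invariant zero mode of the buoyancy-free hierarchy. For joint velocity–temperature statistics we prove a dichotomy: unless the temperature is horizontally layered, at each order either the Bolgiano balance holds exactly or buoyancy drops out.

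## I. Introduction

When a heavy fluid rests on a lighter one, their interface is destroyed by the RT instability [1]. At late times the fluids interpenetrate in a turbulent layer whose width grows quadratically. This turbulence is unsteady, inhomogeneous and anisotropic, and it is driven by a force that acts at every scale [2].

Chertkov [3] proposed that in three dimensions the small scales nevertheless follow the Kolmogorov–Obukhov scenario, with a passive temperature. Other phenomenologies predict steeper spectra [4,5]. Boffetta, Mazzino, Musacchio and Vozella [6] tested Chertkov's theory by direct simulation at $Pr=1$. They also found intermittency exponents that agree, within error bars, with those of NS turbulence advecting a passive scalar.

Soulard [7] later adapted the Monin–Yaglom relation to RT flow and argued from it in favour of Kolmogorov–Obukhov scaling. Zhao, Betti and Aluie [8] measured the energy budget scale by scale. Kalinin, Menon and Wu [9] proved upper bounds on bulk quantities. These works do not control high-order moments, which are dominated by rare events. To our knowledge, it has not been derived from the equations that buoyancy is negligible on those events.

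In this Paper we give such a derivation. We show that the global dissipation law forces a lower bound on velocity increments inside the layer (Theorem 1). This bound removes buoyancy, unsteadiness and inhomogeneity from the velocity hierarchy at all orders $p\ge3$, in both the inertial and the dissipation range (Theorem 2). We then give a criterion for the joint statistics to become buoyancy-free, and show that without layering it can fail only through exact Bolgiano scaling (Theorem 3). The global laws are assumed, and the values of the exponents are not computed.

Several tools are borrowed. Theorem 1 localizes the Onsager-type estimates of Refs. [10]; see Ref. [11] for the treatment of body forces. The hierarchy is written for cylindrical functionals [12] in a comoving frame [13]. Zero modes are the standard explanation of universal anomalous scaling [13,14]. Mailybaev [15] obtains the exponents as eigenvalues by postulating a hidden scale invariance. Here we construct a scale-invariant limit from the flow, with an averaging device due to Patterson [16].

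Section II recalls the model and its phenomenology, and Sec. III defines averages and observables. Section IV states the global laws and derives the energy balance. The small-scale results are proved in Sec. V, and Sec. VI concludes.

## II. Equations of motion and phenomenology

Let $b=\beta gT$ be the buoyancy and $G=Ag$, with $A$ the Atwood number. The Boussinesq equations are

$$\partial_s v+v\cdot\nabla v=-\nabla P+\nu\Delta v+b\,e_z,\qquad \nabla\cdot v=0, \tag{1}$$

$$\partial_s b+v\cdot\nabla b=\kappa\Delta b. \tag{2}$$

The domain $\Omega$ has horizontal period $L$ and is unbounded in $z$. Initially $b$ is close to $-G\,\mathrm{sgn}\,z$, and $|b|\le G$ at all times by the maximum principle. We write $s$ for the running time and $t$ for the time of observation, and set

$$h=\alpha Gt^2,\qquad Re=Gth/\nu,\qquad \eta=h\,Re^{-3/4}.$$

Mean-field theory [3] takes $\delta_rv\sim(G^2tr)^{1/3}$ and $\delta_rb\sim G(r/h)^{1/3}$. The Richardson number $r\,\delta_rb/(\delta_rv)^2$ is then of order $(r/h)^{2/3}$, so neglecting buoyancy is consistent. In two dimensions the theory predicts instead the Bolgiano balance $(\delta_rv)^2\sim r\,\delta_rb$.

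This check assumes the scaling that it supports, and it concerns typical fluctuations only. Neither restriction is needed below.

## III. Mathematical setting

**Solutions.** A *weak solution* satisfies (1)–(2) in distributions, with bounded kinetic energy and $|b|\le G$. It is *suitable* if, in addition, $v\in L^3$ and the following two conditions hold. First, $P=P_1+P_2$ with

$$P_1=(-\Delta)^{-1}\partial_i\partial_j(v_iv_j),\qquad \nabla P_2=\bar b\,e_z+\nabla\Delta^{-1}\partial_z(b-\bar b),$$

where the overbar is the horizontal mean. Second,

$$\partial_s\tfrac12|v|^2+\nabla\cdot\big[(\tfrac12|v|^2+P)v\big]=\nu\Delta\tfrac12|v|^2+bv_z-D \tag{3}$$

for a nonnegative measure $D$. Smooth decaying solutions are suitable, with $D=\nu|\nabla v|^2$.

**Averages.** Let $\chi(\sigma)\propto\exp[-1/(\sigma-1)-1/(2-\sigma)]$ on $(1,2)$, zero elsewhere, with unit integral. Define

$$W=\frac{\chi(s/t)}{\pi L^2ht\cosh(z/h)},\qquad \langle f\rangle=\iint fW\,dx\,ds,\qquad [f]=\frac1{L^2ht}\int_t^{2t}\!\!\int_\Omega f\,dx\,ds .$$

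Thus $\langle\cdot\rangle$ is a probability average concentrated on the mixing layer. We write $\|f\|_n=\langle|f|^n\rangle^{1/n}$. For $f\ge0$,

$$W(x+a)\le e^{|a|/h}W(x),\quad |\nabla W|\le W/h,\quad |\Delta W|\le W/h^2,\quad \langle f\rangle\le C[f]. \tag{4}$$

**Increments.** At a point $(x,s)$ and scale $r$, the magnified fields are $u(y)=v(x+ry,s)$ and $\theta(y)=b(x+ry,s)$. For $y,y'$ independent and uniform in the ball $B_R$, put

$$|u|_R=\big(\mathrm{mean}\,|u(y)-u(y')|^3\big)^{1/3},\qquad |\theta|_R=\big(\mathrm{mean}\,|\theta(y)-\theta(y')|^{3/2}\big)^{2/3}.$$

The local amplitudes are $U=U(r)=|u|_1$ and $\Theta=\Theta(r)=|\theta|_1\le2G$.

Fix a radial $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$. Set $f_r(x)=\int\rho(y)f(x+ry)\,dy$, and let $V=v_r$, $u'=u-V$, $\theta'=\theta-b_r$. Then

$$\|u'\|_{L^3(B_1)}+r|\nabla V|+|v_r-v_{r/2}|\le CU,\qquad \|\theta'\|_{L^{3/2}(B_1)}+r|\nabla b_r|\le C\Theta. \tag{5}$$

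Unsteadiness and inhomogeneity will enter only through the rate $\Lambda=|\partial_sW+V\cdot\nabla W|/W$. All moments of $\chi'/\chi$ under the weight $\chi$ are finite. Hence, for $n\ge3$,

$$\|\Lambda\|_n\le C\big(t^{-1}+h^{-1}[|v|^n]^{1/n}\big),\qquad \|U\|_n\le C[|v|^n]^{1/n}. \tag{6}$$

**Exponents.** The exponent of a function $f(r)\ge0$ is the supremum of the $\sigma$ for which $f(r)\le C_\sigma r^\sigma$ on $(0,h]$. No power law is assumed. We denote by $\zeta_{p,q}$ the exponent of $\langle U^p\Theta^q\rangle$, and put $\zeta_p=\zeta_{p,0}$ and $\zeta^T_q=\zeta_{0,q}$.

For $p\ge3$, $\zeta_p$ is the usual exponent of absolute structure functions. Indeed, Jensen's inequality and a telescoping sum based on (5) give

$$\|U(r)\|_p\le C\sup_{|a|\le2r}\|\delta_av\|_p,\qquad \|\delta_av\|_p\le C\sum_{i\ge0}\|U(2^{1-i}|a|)\|_p .$$

The same holds for $\zeta_q^T$ when $q\ge3/2$.

## IV. Evolution of global quantities

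The simulations of Ref. [6] find a layer of width proportional to $Gt^2$ and velocities of order $Gt$. They also find that about half of the released power is dissipated. We assume these laws in the form

$$[\,|b-\bar b|^2\,]\le KG^2,\qquad [\,|v|^p\,]\le(KGt)^p,\qquad [\,|v|^3\,]\le(KGt)^3,\qquad \epsilon:=\langle D\rangle\ge G^2t/K, \tag{7}$$

where $p\ge3$ is the order under study. None of these conditions involves a separation $r$. Under (7), constants $c,C$ depend only on $\alpha$, $K$, $p$ and the test functions. They do not depend on $\nu,\kappa,L,t$ or $r$.

Let $\tau(f,g)=(fg)_r-f_rg_r$, and let $\Pi=-\langle\tau(v_i,v_j)\partial_jV_i\rangle$ be the energy flux through scale $r$.

**Lemma 1.** *For a suitable solution obeying (7), and $0<r\le h$,*

$$|\Pi-\langle D_r\rangle|\le C\Big(\frac{\nu\|U\|_3^2}{r^2}+G\|U\|_3\Big),\qquad |\Pi|\le\frac{C\|U\|_3^3}{r},\qquad e^{-r/h}\le\frac{\langle D_r\rangle}{\epsilon}\le e^{r/h}. \tag{8}$$

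*Proof.* The last two bounds follow from (5) and (4). For the first, filter (3) and subtract the balance of $|V|^2/2$. The subscale energy $k=\tfrac12\tau(v_i,v_i)$ obeys

$$\partial_sk+\nabla\cdot J-\nu\Delta k=-\tau(v_i,v_j)\partial_jV_i+\nu|\nabla V|^2+\tau(b,v_z)-D_r,$$

$$J=kV+\tfrac12\!\int\rho\,|u'|^2u'\,dy+\tau(P,v).$$

Integration against $W$ gives

$$\langle D_r\rangle-\Pi=\nu\langle|\nabla V|^2\rangle+\langle\tau(b,v_z)\rangle+\iint(k\,\partial_sW+J\cdot\nabla W+\nu k\Delta W).$$

The two viscous terms are at most $C\nu\|U\|_3^2/r^2$. By (6) and (7), $\|U\|_3\le CGt$ and $\|\Lambda\|_3\le C/t$. Each remaining term is then at most $CG\|U\|_3$:

- Buoyancy satisfies $|\tau(b,v_z)|\le CGU$.
- The terms $k\,\partial_sW+kV\cdot\nabla W$ contribute at most $C\|\Lambda\|_3\|U\|_3^2$.
- The cubic part of $J$ contributes at most $C\|U\|_3^3/h$.
- Riesz transforms are bounded on $L^{3/2}(\Omega)$ uniformly in $L$, by Calderón–Zygmund theory and transference [17]. Hence $[|P_1|^{3/2}]\le C[|v|^3]$, and $\tau(P_1,v)=\int\rho\,P_1u'\,dy$ contributes at most $C(Gt)^2\|U\|_3/h$.
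- The operator $\nabla\Delta^{-1}\partial_z$ is a contraction on $L^2$, so $\|\nabla P_2\|_2\le CG$. By Poincaré's inequality, $\tau(P_2,v)$ contributes at most $CrG\|U\|_3/h$. ∎

## V. Small-scale statistics

### A. Lower-order statistics

**Theorem 1.** *For a suitable solution obeying (7), and $0<r\le h$,*

$$\|U\|_3\ \ge\ c\,\min\big\{(G^2tr)^{1/3},\ r\,(G^2t/\nu)^{1/2}\big\}. \tag{9}$$

*Proof.* By (7) and (8),

$$G^2t\le C\big(\|U\|_3^3/r+\nu\|U\|_3^2/r^2+G\|U\|_3\big).$$

One of the three terms is therefore at least $cG^2t$. The first two give the two entries of (9). The third gives $\|U\|_3\ge cGt\ge c'(G^2tr)^{1/3}$. ∎

The two entries cross at $r\sim\eta$. Above that scale, $\langle U^p\rangle\ge c(G^2tr)^{p/3}$ for all $p\ge3$. The mean-field law is thus a rigorous lower bound in both space and time. Self-similar scaling with exponent $3/8$ [4], $1/2$ [5] or $3/5$ is incompatible with (7).

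We can also estimate how much of each cascade passes through points where buoyancy is active. Consider the set where $U^2\le\Xi\,r\Theta$, that is, where the local Richardson number is at least $1/\Xi$. By (5), the energy flux density on this set is at most

$$CU^3/r\le C\,\Xi^{3/2}(r/h)^{1/2}\,G^2t .$$

The flux density of temperature variance, $-\tau(v,b)\cdot\nabla b_r$, is at most $C\,\Xi^{1/2}r^{-1/2}\Theta^{5/2}$ there. In the inviscid limit its average vanishes as $r\to0$ if $\zeta_2^T>1/2$, since $\Theta$ is bounded. This condition leaves ample room around the value $2/3$ used in Ref. [6]. Both cascades then pass through points where the temperature is passive.

### B. Spatial/temporal intermittency

We first write the hierarchy in a form that holds for weak solutions. Take finitely many divergence-free fields $\phi_i$ and zero-mean functions $\omega_j$ in $C_c^\infty(B_1)$, and set

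$$\xi_i=\int\phi_i\cdot u\,dy,\qquad \vartheta_j=\int\omega_j\theta\,dy.$$

These are smoothed increments, with $|\xi|\le CU$ and $|\vartheta|\le C\Theta$.

Let $\Phi(\xi,\vartheta)$ be $C^1$, homogeneous of degree $p-1$ in $\xi$ and of degree $q$ in $\vartheta$. We consider the following *orders* $(p,q)$:

- $q=0$ and $p\ge3$, with $\Phi$ independent of $\vartheta$;
- $q\ge1$ and $p\ge2$;
- $q\ge1$ and $p=1$, with $\Phi$ independent of $\xi$.

With summation over $i$ and $j$, define

$$\mathcal L\Phi=\partial_{\xi_i}\Phi\int\nabla\phi_i:u'\otimes u'+\partial_{\vartheta_j}\Phi\int\theta'\,u'\cdot\nabla\omega_j,$$

$$\mathcal V\Phi=\nu\,\partial_{\xi_i}\Phi\int\Delta\phi_i\cdot u+\kappa\,\partial_{\vartheta_j}\Phi\int\theta\,\Delta\omega_j,\qquad \mathcal B\Phi=\partial_{\xi_i}\Phi\int\phi_i^z\,\theta .$$

These are the inertial, molecular and buoyancy terms. The inertial term has natural size $U^p\Theta^q$. We write $\langle F\rangle_r$ for the average of $F(u,\theta)$ at scale $r$.

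The equations

$$\langle\mathcal L\Phi+r^{-1}\mathcal V\Phi\rangle_r=0\quad\text{for all }\Phi \tag{10}$$

form the stationary homogeneous hierarchy of NS turbulence with a passive scalar and no forcing term. For polynomial $\Phi$ they are the usual equations for correlation functions of increments, with the pressure projected out.

**Lemma 2.** *Every weak solution satisfies*

$$\langle\mathcal L\Phi+r^{-1}\mathcal V\Phi\rangle_r=-r\langle\mathcal B\Phi\rangle_r-r\iint\Phi\,(\partial_sW+V\cdot\nabla W). \tag{11}$$

*The right-hand side is at most $C\varrho(r)$ in modulus, where*

$$\varrho(r)=r\langle U^{p-2}\Theta^{q+1}\rangle+r\langle\Lambda\,U^{p-1}\Theta^q\rangle , \tag{12}$$

*and the first term is absent if $p=1$.*

*Proof.* Test (1) with $\phi_i((\cdot-x)/r)$. The pressure drops out, and

$$\partial_s\xi_i=r^{-1}\!\int\nabla\phi_i:u\otimes u+\nu r^{-2}\!\int\Delta\phi_i\cdot u+\int\phi_i^z\theta .$$

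Moreover,

$$V\cdot\nabla_x\xi_i=-r^{-1}\!\int(V\cdot\nabla\phi_i)\cdot u .$$

In the sum, the advecting velocity becomes $u'$. The advected velocity can also be replaced by $u'$, because $\nabla\cdot u'=0$. The same computation applies to $\vartheta_j$.

At fixed $r$, the functions $\xi$ and $\vartheta$ are bounded and Lipschitz in $(x,s)$. The chain rule therefore gives

$$(\partial_s+V\cdot\nabla)\Phi=r^{-1}\mathcal L\Phi+r^{-2}\mathcal V\Phi+\mathcal B\Phi .$$

Integrating against $W$ and using $\nabla\cdot V=0$ gives (11). Finally $\int\phi_i=0$, so $|\int\phi_i^z\theta|\le C\Theta$. The bound then follows from the homogeneity of $\Phi$. ∎

**Theorem 2.** *Let a suitable solution obey (7). For every order $(p,0)$ with $p\ge3$, and every $0<r\le h$,*

$$\big|\langle\mathcal L\Phi+r^{-1}\mathcal V\Phi\rangle_r\big|\ \le\ C\Big[\Big(\frac rh\Big)^{1/3}+\frac{h}{r\,Re}\Big]\,\langle U^p\rangle . \tag{13}$$

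*Proof.* By Hölder's inequality,

$$\varrho\le r\big(\|\Theta\|_{p/2}\|U\|_p^{p-2}+\|\Lambda\|_p\|U\|_p^{p-1}\big). \tag{14}$$

Since $\Theta\le2G$, $\|\Lambda\|_p\le C/t$ and $\|U\|_p\le CGt$, we have

$$\varrho\le C\,\frac{Gr}{\|U\|_p^2}\,\langle U^p\rangle.$$

Now use $\|U\|_p\ge\|U\|_3$ and (9). ∎

The error is small for $h/Re\ll r\ll h$. This window contains the inertial range and extends well below $\eta$. At $r=\eta$ the error is $O(Re^{-1/4})=O(t^{-3/4})$, and at a fixed inertial scale it is $O(t^{-2/3})$. These rates are the same at all orders.

For $r\ge\eta$, (14) gives the finer relative error $C(r/h)^{1/3}\|\Theta\|_{p/2}/G+C(r/h)^{2/3}$. If mean-field temperature scaling is inserted, this reduces to Chertkov's estimate.

We now turn to the inviscid limit, where the exponents are defined. An *observable* of order $(p,q)$ is a Borel function $F(u,\theta)$ with the following properties. It depends only on the fields in some ball $B_R$, modulo constants. It is homogeneous of degrees $p$ and $q$, and $|F|\le C|u|_R^p|\theta|_R^q$. Let $F^a$ and $F^\lambda$ denote $F$ evaluated on the fields translated by $a$ and dilated by $y\mapsto\lambda y$, respectively.

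A *zero mode of exponent $\zeta$* is a positive linear functional $E$ on observables such that, for all $F,a,\lambda,\Phi$,

$$E[U^p\Theta^q]=1,\qquad E[F^a]=E[F],\qquad E[F^\lambda]=\lambda^\zeta E[F],\qquad E[\mathcal L\Phi]=0. \tag{15}$$

It is an exactly scale-invariant solution of the inviscid form of (10). Gravity, time and the geometry of the layer do not appear in (15).

Let $\zeta_m^\perp$ be the exponent of $\langle|r\nabla_\perp b_r|^m\rangle$, where $\nabla_\perp$ is the horizontal gradient. By (5), $\zeta^\perp_m\ge\zeta_m^T$. Strict inequality means that the small-scale temperature is horizontally layered.

**Theorem 3.** *Let $(v,b)$ be a weak solution with $\nu=\kappa=0$, with $b$ not spatially constant on $(t,2t)$. Let $(p,q)$ be an order, put $m=q+p/2$, and suppose $[|v|^{2m}]<\infty$.*

*(i) Suppose that*

$$\zeta_{p,q}<\frac p2+\zeta^T_m . \tag{16}$$

*Then the normalized statistics $\langle F\rangle_r$, averaged over scales $r\to0$ as in (17) below, have a limit point that is a zero mode of exponent $\zeta_{p,q}$. If $q=0$ and $\zeta_p>0$, this zero mode is given on each ball by a finite measure on velocity fields.*

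*(ii) If $p\ge2$, $m\ge2$ and $\zeta^\perp_m=\zeta^T_m<m$, then $\zeta_{p,q}\le p/2+\zeta_m^T$.*

*(iii) Suppose $(v,b)$ is the $L^3_{\rm loc}$ limit of suitable solutions with $\nu,\kappa\to0$ that obey (7) with fixed constants. Then $\zeta_p\le p/3$, and (16) holds at the order $(p,0)$.*

Equality in (ii) is the Bolgiano balance with intermittency included. For example, it holds for $\zeta_{p,q}=3p/5+q/5$. Parts (i) and (ii) need no dissipation law. They show that, without layering, Chertkov's two scenarios are the only possibilities at each of these orders. Part (iii) selects the passive scenario for the velocity, with no assumption about layering.

*Proof of (i).* Take $h=1$, and write $\zeta=\zeta_{p,q}$ and $M(r)=\langle U^p\Theta^q\rangle$. The function $M$ is bounded on bounded intervals.

*Step 1: the error has a larger exponent.* We have $\zeta_m^T\le m$. Otherwise (5) would give $\|\nabla b_r\|_1\to0$, and $b$ would be spatially constant. Hölder's inequality applied to (12) gives

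$$\varrho\le rM^{1-2/p}\langle\Theta^m\rangle^{2/p}+r\|\Lambda\|_{2m}M^{1-1/p}\langle\Theta^m\rangle^{q/(mp)},$$

where the first term is absent if $p=1$.

Put $d=p/2+\zeta_m^T-\zeta>0$. The two terms have exponents at least $\zeta+2d/p$ and $\zeta+d/p+(1-\zeta_m^T/m)/2$. Hence $\varrho\le Cr^{\zeta+d/(2p)}$.

*Step 2: averaging over scales.* For $\delta,\ell\in(0,1)$ let

$$w(r)=r^{-\zeta}e^{-\delta|\ln(r/\ell)|},\qquad Z=\int_0^1wM\,\frac{dr}r .$$

The integral converges because $M\le Cr^{\zeta-\delta/2}$.

By the definition of $\zeta$, there are $r_i\to0$ with $M(r_i)\ge r_i^{\zeta+\delta/2}$. Also $M\ge cM(r_i)$ on $[r_i,2r_i]$, by the definitions of $U$ and $\Theta$. Therefore

$$Z\ell^{-\delta}\ge\int_\ell^1r^{-\zeta-\delta}M\,\frac{dr}r\to\infty\qquad(\ell\to0).$$

Choose $\delta_n\to0$, and then $\ell_n$ such that $Z_n\ge n\ell_n^{\delta_n}$. Define

$$E_n[F]=\frac1{Z_n}\int_0^1w_n(r)\,\langle F\rangle_r\,\frac{dr}r . \tag{17}$$

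Since $w_n\le\ell_n^{\delta_n}r^{-\zeta-\delta_n}$, any term of size $O(r^{\zeta+\gamma})$ with $\gamma>0$ contributes $O(1/n)$ to this average. In particular, scales bounded away from zero do not contribute in the limit.

*Step 3: the four properties.* We have $\langle F^\lambda\rangle_r=\langle F\rangle_{\lambda r}$ and

$$e^{-\delta_n|\ln\lambda|}\le\frac{w_n(r/\lambda)}{\lambda^\zeta w_n(r)}\le e^{\delta_n|\ln\lambda|}.$$

A change of variable then gives

$$E_n[F^\lambda]=\lambda^\zeta E_n[F]+O(\delta_n)E_n[|F|]+O(1/n). \tag{18}$$

Taking $F=U^p\Theta^q$ and $\lambda=R$ shows that $E_n$ is bounded on every observable. Let $E$ be its limit along a free ultrafilter. On any countable family of observables, this is an ordinary limit along a subsequence.

Positivity and normalization are immediate, and (18) gives the scaling law. By (4),

$$|\langle F^a\rangle_r-\langle F\rangle_r|\le CrM(Rr)=O(r^{\zeta+1/2}),$$

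which gives translation invariance. Lemma 2 and Step 1 give $E[\mathcal L\Phi]=0$.

*Step 4: the measure.* Let $q=0$ and $\zeta>0$. For $\lambda\le1$, the change of variable in Step 3 gives $E_n[|u|_\lambda^p]\le\lambda^{\zeta-\delta_n}$. Let $u_\lambda$ be $u$ filtered at scale $\lambda$. Sum (5) over dyadic scales, and use Minkowski's inequality, Jensen's inequality and (4). For large $n$ this yields

$$E_n\big[\|u-u_\lambda\|^p_{L^3(B_R)}\big]\le C_R\lambda^{\zeta/2},\qquad E_n\big[\|\nabla u_\lambda\|^p_{L^\infty(B_R)}\big]\le C_{R,\lambda}.$$

Let $\mu_n$ be the distribution of $u/|u|_R$ in $L^3(B_R)$ modulo constants, under $E_n$ with weight $|u|_R^p$. By Chebyshev's inequality, all but an arbitrarily small part of $\mu_n$ lies arbitrarily close to a bounded set of $C^1$ fields, uniformly in $n$. Such a set is relatively compact in $L^3(B_R)$, so the $\mu_n$ are tight.

Their limit $\mu$ has mass $R^\zeta$ and satisfies $E[F]=\int F\,d\mu$ for continuous observables on $B_R$. In particular, the zero mode does not escape to infinitesimal scales. ∎

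*Proof of (ii).* Choose $\phi=(\partial_3\rho,0,-\partial_1\rho)$ and $\omega=\phi^z$, so that $\vartheta=r\partial_1b_r$. The function

$$\Phi=\xi\,\vartheta\,|\vartheta|^{m-2}$$

has order $(2,m-1)$. Its buoyancy term has a definite sign: $\mathcal B\Phi=|\vartheta|^m$. From (11),

$$\langle|\vartheta|^m\rangle\le Cr^{-1}\langle U^2\Theta^{m-1}\rangle+C\langle\Lambda U\Theta^{m-1}\rangle .$$

The same bound holds with $\partial_2$ in place of $\partial_1$. Use $2\Lambda U\le U^2/r+r\Lambda^2$ and Hölder's inequality to obtain

$$\langle|r\nabla_\perp b_r|^m\rangle\le Cr^{-1}\langle U^p\Theta^q\rangle^{2/p}\langle\Theta^m\rangle^{1-2/p}+Cr\|\Lambda\|_{2m}^2\langle\Theta^m\rangle^{1-1/m}.$$

The left side has exponent $\zeta_m^T$. The last term has a strictly larger exponent, because $\zeta_m^T<m$. The first term on the right therefore has exponent at most $\zeta^T_m$, so

$$\frac2p\,\zeta_{p,q}+\Big(1-\frac2p\Big)\zeta_m^T-1\le\zeta_m^T .$$

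This is the claim. ∎

*Proof of (iii).* At fixed $r$, $\|U\|_3$ converges along the sequence. This follows from the local convergence, the bound on $[|v|^3]$ and the decay of $W$ in $z$. Hence (9) gives $\|U\|_p\ge c(G^2tr)^{1/3}$ for all $0<r\le h$. Thus $\zeta_p\le p/3<p/2$, while $\zeta_m^T\ge0$. ∎

Four consequences are worth noting.

*Isotropy.* Rotations preserve $U$, $\Theta$ and the class of test functions. If the magnified fields in (17) are also rotated at random, we obtain an isotropic zero mode with the same exponent.

*Nonzero flux.* In case (iii), suppose that also $\langle U^3\rangle\le K'G^2tr$, so that $\zeta_3=1$. Then (8) gives $r\Pi\ge\langle U^3\rangle/(KK')-O(r^{4/3})$. The third-order zero mode therefore carries a flux of at least $1/(KK')$. In this case the normalization in (13) is, at third order, comparable to the actual flux.

*Temperature.* Suppose the flux of temperature variance stays bounded below as $r\to0$, as in the Yaglom law observed in Ref. [6]. Then $\langle U\Theta^2\rangle\ge cr$, and Jensen's inequality gives $\zeta_{p,2p}\le p$. Condition (16) thus holds at order $(p,2p)$ whenever $\zeta^T_{5p/2}>p/2$. At the Yaglom order $(1,2)$, it is enough that $\zeta_2^T>1/2$.

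*Two dimensions.* Parts (i) and (ii) include planar flows. Simulations of planar convection report saturation of the temperature exponents at a value $\zeta_\infty^T$, together with $\zeta_p=3p/5$ at the accessible orders [18,19]. By (ii), in the absence of layering, the latter law must fail for $p\ge4$ with $p>10\,\zeta^T_\infty$.

## VI. Conclusion

We have derived the small-scale irrelevance of buoyancy in three-dimensional RT turbulence from the equations of motion and the global laws (7). The derivation covers all velocity moments of order $p\ge3$, at any Prandtl number and with arbitrary intermittency. It gives explicit errors at finite Reynolds number. In the inviscid limit, the statistics generate exactly scale-invariant zero modes of the hierarchy of ordinary turbulence, with the exponents of the RT flow. For joint statistics without layering, the only alternative is exact Bolgiano scaling.

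These results turn the mechanism proposed in Refs. [3,6] into a theorem, but they do not prove everything that those simulations suggest. The global laws, in particular the dissipation law, remain hypotheses. The temperature is covered through mixed moments and under condition (16), so the pure exponents $\zeta_q^T$ are not identified with zero modes. Finally, problem (15) has many solutions, for instance those generated by parallel shear flows. Numerical equality of RT and NS exponents requires that both flows select the same solution of this common problem, and that question remains open.

## References

[1] Lord Rayleigh, Proc. London Math. Soc. **14**, 170 (1883); G. I. Taylor, Proc. R. Soc. London A **201**, 192 (1950).

[2] G. Boffetta and A. Mazzino, Annu. Rev. Fluid Mech. **49**, 119 (2017).

[3] M. Chertkov, Phys. Rev. Lett. **91**, 115001 (2003).

[4] Y. Zhou, Phys. Fluids **13**, 538 (2001).

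[5] S. I. Abarzhi, EPL **91**, 35001 (2010).

[6] G. Boffetta, A. Mazzino, S. Musacchio and L. Vozella, Phys. Fluids **22**, 035109 (2010); arXiv:1006.4239.

[7] O. Soulard, Phys. Rev. Lett. **109**, 254501 (2012).

[8] D. Zhao, R. Betti and H. Aluie, J. Fluid Mech. **930**, A29 (2022).

[9] K. Kalinin, G. Menon and B. Wu, arXiv:2303.01889.

[10] P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994); J. Duchon and R. Robert, Nonlinearity **13**, 249 (2000); T. D. Drivas and G. L. Eyink, Nonlinearity **32**, 4465 (2019).

[11] H. Aluie, Physica D **247**, 54 (2013).

[12] C. Foias, O. Manley, R. Rosa and R. Temam, *Navier–Stokes Equations and Turbulence* (Cambridge University Press, 2001).

[13] V. I. Belinicher and V. S. L'vov, Sov. Phys. JETP **66**, 303 (1987); V. L'vov and I. Procaccia, Phys. Rev. E **54**, 6268 (1996).

[14] G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

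[15] A. A. Mailybaev, Nonlinearity **35**, 3630 (2022); arXiv:2010.13089.

[16] S. J. Patterson, Acta Math. **136**, 241 (1976).

[17] K. de Leeuw, Ann. of Math. **81**, 364 (1965).

[18] A. Celani, T. Matsumoto, A. Mazzino and M. Vergassola, Phys. Rev. Lett. **88**, 054503 (2002).

[19] A. Celani, A. Mazzino and L. Vozella, Phys. Rev. Lett. **96**, 134504 (2006).
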